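\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\mm{{\mathfrak m}}
\def\bb{{\mathfrak b}}
\def\DD{{\mathfrak D}}
\def\g{{\mathbf g}}
\def\e{{\mathbf e}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Cohen-Macaulayness of one symbolic power]{Cohen-Macaulayness of one symbolic power\\ and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
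\keywords{Cohen-Macaulayness, symbolic power, complete intersection, linkage, Frobenius power, fat points}

\begin{abstract}
Let $I$ be a radical ideal of height $c$ which is a complete intersection in codimension one, for instance the ideal of a normal variety. We prove that $I$ is locally a complete intersection as soon as a single symbolic power $I^{(m)}$ with $m\ge m_0(c)$ is Cohen-Macaulay. The number $m_0(c)$ is explicit and depends only on the height. In height two we obtain the best possible value $m_0(2)=2$. Consequently, if an arbitrary radical ideal has such a Cohen-Macaulay symbolic power, then the locus where it is not a complete intersection has pure codimension one. The proof rests on an inequality between interpolation determinants, which also characterizes the complete intersections among finite sets of points by Hilbert functions.
\end{abstract}

\maketitle

\section*{Introduction}

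This paper is concerned with the question when a symbolic power $I^{(m)}$ of a radical ideal $I$ in a regular ring can be Cohen-Macaulay. For ordinary powers the basic result is due to Cowsik and Nori \cite{CN}: in a regular local ring, all powers of $I$ are Cohen-Macaulay only if $I$ is a complete intersection. Symbolic powers behave differently. Minh and Trung \cite{MT} and Varbaro \cite{Va} showed that the Stanley-Reisner ideals all of whose symbolic powers are Cohen-Macaulay are those of matroids. Further examples are the ideals of dimension one and the matroid configurations of \cite{GHMN}.
\smallskip

Minh and Trung asked whether a single exponent, bounded in terms of the dimension, decides the Cohen-Macaulayness of all symbolic powers \cite[Question 4.2]{MT}. They proved that one exponent bounded in terms of the number of variables does so \cite[Theorem 4.5]{MT}. Terai and Trung \cite{TT} then showed that any exponent $m\ge 3$ will do; see \cite{LM} and \cite{HM} for recent refinements. All these results are about monomial ideals. Outside this class, the closest results we know are those of Huneke and Ulrich \cite{HU} on ordinary powers of licci ideals. See also \cite{C+} for perfect ideals of height two, and \cite{DM} for the local cohomology of thickenings.
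\smallskip

We shall solve the problem for all radical ideals with mild singularities in codimension one. Let $I$ have pure height $c\ge 2$. We call $I$ a {\it complete intersection in codimension one} if $I_{\mathfrak p}$ is generated by $c$ elements for all primes $\mathfrak p\supseteq I$ of height at most $c+1$. This holds if $I$ defines a normal variety, or the cone over a smooth projective variety of positive dimension. Put
$$m_0(2)=2,\qquad m_0(c)=(3c)^{6c^2}\quad (c\ge 3).$$

\noindent{\bf Theorem 5.1.}
Let $R$ be an excellent regular local ring which contains a field and has perfect residue field. Let $I\subset R$ be a radical ideal of pure height $c$ which is a complete intersection in codimension one. If $I^{(m)}$ is Cohen-Macaulay for some $m\ge m_0(c)$, then $I$ is a complete intersection.
\medskip

The bound does not depend on the dimension, the characteristic, the multiplicity or the degrees of the generators. We do not assume that $I$ is Cohen-Macaulay, nor that its symbolic Rees algebra is Noetherian. In height two the theorem says, for example, that a smooth curve $C\subset\PP^3$ is a complete intersection if $H^1(\mathcal I_C^m(t))=0$ for all $t$ and one $m\ge 2$. As far as we recall, the case $m=2$ is a question attributed to Peskine.
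\smallskip

For arbitrary radical ideals we obtain a purity theorem. It shows that the examples mentioned above can only exist because of their singularities in codimension one.
\medskip

\noindent{\bf Corollary 5.3.}
Let $I$ be a radical ideal of pure height $c$ in a polynomial ring over a perfect field. If $I^{(m)}$ is Cohen-Macaulay for some $m\ge m_0(c)$, then every component of the locus where $I$ is not a complete intersection has codimension one in $V(I)$.
\medskip

By Noether normalization, $R/I$ is a family of points in affine $c$-space. In Section 1 we express the Cohen-Macaulayness of $I^{(m)}$ by the determinants of Hermite interpolation of order $m$ at these points. For a one-parameter family $A$, let $d_m(A)$ be the least vanishing order of the squares of these determinants. Thus $d_1(A)$ is the order of the discriminant. Theorem 5.1 is a consequence of the following inequality.
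\medskip

\noindent{\bf Theorem 4.2.}
Let $A$ be a family of points over $k[[x]]$, where $k$ is algebraically closed, and let $m\ge m_0(c)$. Then
$$d_m(A)\ \ge\ \left[\binom{m+c-1}{c}+2\binom{m+c-1}{c+1}\right]d_1(A),$$
with equality if and only if $A$ is locally a complete intersection.
\medskip

Section 2 treats the case $c=2$ by deforming to a generic determinantal ideal, a method used for ordinary powers in \cite{HU}. In this case the inequality is also related to Haiman's theorem on powers of the ideal of alternants \cite{Ha}. For $c\ge 3$ the proof has two steps. In Section 3 we use Frobenius powers and convexity to show that a counterexample is numerically close to a complete intersection. The convex function which appears there is an analogue of the Chebyshev transform of \cite{WN}. In Section 4 we use a general link, in the spirit of \cite{PS} and \cite{HU}, to turn such a counterexample into one with smaller discriminant. Section 5 contains the applications and some examples. One of them shows that the exponent $3$ of Terai and Trung does not suffice in general.

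\section{A criterion for Cohen-Macaulay symbolic powers}

Throughout the paper $c\ge 2$ and
$$N=\binom{m+c-1}{c},\qquad N'=\binom{m+c-1}{c+1},\qquad M=N+2N'.$$
There are $N$ vectors $\alpha\in\NN^c$ with $|\alpha|<m$, and the sum of their degrees is $cN'$. For $m=1$ we have $M=1$.
\smallskip

Let $B$ be a normal Noetherian domain with fraction field $K$, and let $P=B[z_1,\dots,z_c]$. A {\it family of $e$ points} over $B$ is a ring $A=P/I$ which is finite and torsion-free over $B$, and such that $A\otimes_BK$ is \'etale of degree $e$. Let $p_1,\dots,p_e\in\overline K^c$ be its points. For $g\in P$ we write
$$g(p_i+w)=\sum_{\alpha}g_{\alpha,i}\,w^\alpha .$$
The symbolic power $I^{(m)}$ consists of the $g$ with $g_{\alpha,i}=0$ for all $i$ and all $|\alpha|<m$. The $B$-module $P/I^{(m)}$ is $P/I^m$ modulo torsion, and its rank is $Ne$.
\smallskip

For a list $\g$ of $Ne$ polynomials, let $D(\g)$ be the square of the determinant of the matrix $(g_{\alpha,i})$, where $g\in\g$, $|\alpha|<m$ and $1\le i\le e$. This element is separable over $K$, Galois invariant and integral over $B$. Hence $D(\g)\in B$. We denote by $\DD_m(A)$ the ideal generated by the $D(\g)$ for all lists $\g$ of monomials. If $B$ is local and $P/I^{(m)}$ is free, then $\DD_m(A)=(D(\g))$ for any basis $\g$. For $m=1$ this element is the discriminant of $A$.
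\smallskip

For a list of monomials, $D(\g)$ is a universal polynomial in the coordinates of the points. Therefore $\DD_m$ commutes with flat base change. If $A$ is free, it also commutes with any base change which does not kill the discriminant.
\smallskip

If $B=V$ is a discrete valuation ring with valuation $v$, we set
$$d_m(A)=v(\DD_m(A)),\qquad \delta_m(A)=d_m(A)-M\,d_1(A).$$
Assume that $V$ is complete with algebraically closed residue field, and extend $v$ to $\overline K$. Then $A$ is a product of local families, and $d_m$ and $\delta_m$ are additive with respect to this product. After a translation, a local family has the form $R/I$ with $R=V[[z_1,\dots,z_c]]$. For $f=f_1,\dots,f_c\in I$ we put
$$\Jac f=\det(\partial f_s/\partial z_l),\qquad j(f)=\sum_{i=1}^e v(\Jac f(p_i)).$$

\begin{Lemma}\label{different}
Let $A=R/I$ be a local family as above. Assume that $R/(f)$ is finite over $V$ and $j(f)<\infty$. Put $J=(f):I$. Then
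$$j(f)=d_1(A)+\ell(R/(I+J)).$$
\end{Lemma}

\begin{proof}
Let $C=R/(f)$. By a theorem of Tate \cite[Appendix]{MR}, $\Hom_V(C,V)$ is a free $C$-module with a generator $\tau$ such that $(\Jac f)\tau$ is the trace of $C$. Hence $\Hom_V(A,V)=J\tau$. Since $j(f)<\infty$, the ring $A\otimes K$ is a direct factor of $C\otimes K$. So the dual lattice of $A$ with respect to the trace form is $A^*=(\Jac f)^{-1}JA$. It follows that
$$d_1(A)=\ell(A^*/A)=\ell(A/(\Jac f))-\ell(A/JA),$$
and $\ell(A/(\Jac f))=j(f)$.
\end{proof}

\begin{Lemma}\label{ci}
Let $A$ be a family over a discrete valuation ring. If $A$ is locally a complete intersection, then $\delta_m(A)=0$ for all $m$.
\end{Lemma}

\begin{proof}
After a faithfully flat extension we may assume that $V$ is complete with algebraically closed residue field. We may then assume that $A=R/(f)$. Let $a_1,\dots,a_e\in R$ represent a basis of $A$. The products $a_sf^\alpha$ with $|\alpha|<m$ form a basis of $R/I^{(m)}$. Their matrix of Taylor coefficients is block triangular with respect to $|\alpha|$.

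Let $n_r=\binom{r+c-1}{c-1}$. The diagonal block of degree $r$ is a product of two matrices. One is the direct sum of $n_r$ copies of $(a_s(p_i))$. The other is the direct sum of the $r$-th symmetric powers of the Jacobian matrices at the points $p_i$. So its determinant is
$$\pm\det(a_s(p_i))^{n_r}\prod_i\Jac f(p_i)^{rn_r/c}.$$
Summing over $r<m$ we get $d_m(A)=Nd_1(A)+2N'j(f)$. By Lemma \ref{different}, $j(f)=d_1(A)$.
\end{proof}

\begin{Proposition}\label{criterion}
Let $B$ be a regular local ring. Let $A=P/I$ be a family which is locally a complete intersection over every height one prime of $B$. Let $\Delta$ be the greatest common divisor of $\DD_1(A)$. Then $\DD_m(A)\subseteq(\Delta^M)$ for all $m\ge 1$, with equality if and only if $P/I^{(m)}$ is Cohen-Macaulay.
\end{Proposition}

\begin{proof}
By Lemma \ref{ci}, $\Delta^M$ is the greatest common divisor of $\DD_m(A)$. The ring $P/I^{(m)}$ is Cohen-Macaulay if and only if it is free over $B$. In that case $\DD_m(A)$ is principal, so it equals $(\Delta^M)$.

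Conversely, assume that $\DD_m(A)=(\Delta^M)$. Since $B$ is local, this ideal is generated by one of the elements $D(\g)$. The list $\g$ defines a map $B^{Ne}\to P/I^{(m)}$ which is bijective at all primes of height at most one. As the target is torsion-free and $B$ is normal, the map is bijective.
\end{proof}

We call a local family $A$ over $k[[x]]$, with $k$ algebraically closed, {\it $m$-critical} if $\delta_m(A)\le 0$ and $A$ is not a complete intersection. In the next three sections we show that such families do not exist for $m\ge m_0(c)$.

\section{Ideals of height two}

\begin{Theorem}\label{two}
If $c=2$ and $m\ge 2$, there is no $m$-critical family.
\end{Theorem}

\begin{proof}
Let $A=R/I$ be $m$-critical, where $R=k[[x,z_1,z_2]]$. By the Hilbert-Burch theorem, $I$ is generated by the maximal minors of an $(r+1)\times r$ matrix $\varphi$ with entries in the maximal ideal. Here $r\ge 2$. Let $u$ be a matrix of new variables of the same size, and put
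$$B=k[[x,u]],\qquad \tilde R=B[[z_1,z_2]],\qquad \tilde I=I_r(\varphi+u),\qquad \tilde A=\tilde R/\tilde I.$$
The entries of $\varphi+u$ are part of a regular system of parameters. Thus $\tilde I$ is a generic determinantal ideal, and $\tilde A$ is Cohen-Macaulay and normal of dimension $\dim B$. Since $\tilde A/(u)=A$, the ring $\tilde A$ is a free family over $B$.

By Proposition \ref{criterion}, $\DD_m(\tilde A)=\Delta^M\mathfrak a$ for an ideal $\mathfrak a$ of $B$, where $\Delta$ is the discriminant. Setting $u=0$ we get $\delta_m(A)=v(\mathfrak a\,k[[x]])$. Hence $\mathfrak a=B$, and $\tilde I^{(m)}$ is Cohen-Macaulay by the same proposition.

Now localize at the prime $I_{r-1}(\varphi+u)$. We obtain a regular local ring $Q$ of dimension $6$. In it $\tilde I$ becomes the ideal $H$ of maximal minors of a $3\times 2$ matrix whose entries form a regular system of parameters. For $m\ge 2$ the minimal resolution of $H^m$ is
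$$0\to S^{m-2}Q^3\to Q^2\otimes S^{m-1}Q^3\to S^mQ^3\to H^m\to 0$$
by \cite[Theorem 5.4]{ABW}. So $Q/H^m$ has depth $3$ and dimension $4$. Since $H$ is a complete intersection on the punctured spectrum and this depth is positive, $H^{(m)}=H^m$. Therefore $H^{(m)}$ is not Cohen-Macaulay, a contradiction.
\end{proof}

\section{An estimate for Jacobians}

In this section $c\ge 3$, $V=k[[x]]$ with $k$ algebraically closed, and
$$\varepsilon=(3c)^{-(c+2)}.$$

\begin{Theorem}\label{close}
Let $A=P/I$ be a family over $V$ with $\delta_m(A)\le 0$ for some $m\ge m_0(c)$. Let $f_1,\dots,f_c$ be general $k$-linear combinations of a set of generators of $I$. Then
$$j(f)\le(1+\varepsilon)\,d_1(A).$$
\end{Theorem}

We begin with two reductions. After a finite extension of $V$ we may assume that all $p_i$ lie in $V^c$. Then $d_m(A)/2$ is the length of the cokernel of the Taylor map
$$P\longrightarrow\bigoplus_iV[w]/(w)^m.$$
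Let $\Lambda_i\subseteq V^c$ be the module of the gradients at $p_i$ of the elements of $I$. The gradients of $f_1,\dots,f_c$ form a basis of $\Lambda_i$. So we have to prove that $j\le(1+\varepsilon)d$, where
$$j=\sum_i\ell(V^c/\Lambda_i),\qquad d=d_1(A).$$

We may also assume that $k$ has positive characteristic. Indeed, let $\lambda(m_1,\dots,m_e)$ be the length of the cokernel of $P\to\bigoplus_iV[w]/(w)^{m_i}$. Then
$$\ell(V^c/\Lambda_i)=\lambda(1,\dots,2,\dots,1)-\lambda(1,\dots,1),$$
with the entry $2$ in position $i$. Thus the hypothesis and the conclusion involve only finitely many numbers $\lambda$. Each of them is the least valuation of finitely many minors, and these minors are integer polynomials in the coordinates of the $p_i$. Truncating the coordinates modulo a high power of $x$ does not change these numbers. After the truncation, all coefficients lie in a finitely generated subring of $k$. Map this subring to a finite field so that the leading coefficients of the nonzero minors and of the differences $p_i-p_l$ remain nonzero. Over the algebraic closure of that field we get a family with the same numbers.
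\smallskip

From now on $k$ has characteristic $p>0$, and $q$ denotes a power of $p$. Let $\prec$ be a monomial order on $\NN^c$ which refines the degree. Order the pairs $(\alpha,i)$ first by $\alpha$ and then by $i$. For an ideal $\bb\subseteq P$ put
$$\nu_\bb(\alpha,i)=\min\{v(g_{\alpha,i})\mid g\in\bb,\ g_{\beta,l}=0\text{ for all }(\beta,l)<(\alpha,i)\}.$$
We write $\nu_\bb(\alpha)=\sum_i\nu_\bb(\alpha,i)$ and $\nu=\nu_P$. Using a triangular basis of the image of the Taylor map we see that
\begin{equation}\label{triangular}
d_m(A)/2=\sum_{|\alpha|<m}\nu(\alpha).
\end{equation}

\begin{Lemma}\label{convex}
There is a nonnegative, subadditive and positively homogeneous function $\phi$ on $\RR_{\ge0}^c$ such that $\phi\le\nu$ on $\NN^c$ and
$$\limsup_{q\to\infty}\ q^{-c-1}\sum_{\alpha\in q\Omega\cap\NN^c}\nu(\alpha)\le\int_\Omega\phi$$
for every bounded box $\Omega\subset\RR_{\ge0}^c$.
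\end{Lemma}

\begin{proof}
Let $\mu_i(\alpha)$ be the least value of $v(g_{\alpha,i})$ for the $g\in P$ with $g_{\beta,l}=0$ for all $\beta\prec\alpha$ and all $l$. Put $\mu=\sum_i\mu_i$. Multiplying two such polynomials shows that $\mu$ is subadditive. Multiplying by a fixed polynomial which vanishes at all points except $p_i$ shows that $\mu\le\nu\le\mu+O(1)$. Define
$$\phi(\xi)=\inf\Big\{\sum_st_s\mu(\alpha_s)\ \Big|\ \xi=\sum_st_s\alpha_s,\ t_s\ge0,\ \alpha_s\in\NN^c\Big\},$$
where the sums are finite. Only the last assertion needs a proof. Given $\xi=\sum t_s\alpha_s$, the vector $\lfloor q\xi\rfloor-\sum\lfloor qt_s\rfloor\alpha_s$ lies in $\NN^c$ and is bounded. Hence $\limsup\mu(\lfloor q\xi\rfloor)/q\le\phi(\xi)$. Since $\mu(\alpha)=O(|\alpha|)$, we may integrate this inequality by Fatou's lemma.
\end{proof}

Let $\e_1,\dots,\e_c$ be the unit vectors and $\1=(1,\dots,1)$. We shall compare the numbers
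$$a=2\int_{[0,1]^c}\phi,\qquad b=\int_{\RR_{\ge0}^c}\phi(\xi)\exp(-|\xi|)\,d\xi,\qquad \Sigma(\theta)=\sum_{l=1}^c\phi(\e_l+\theta\1),$$
where $|\xi|$ is the sum of the coordinates.

\begin{Lemma}\label{Frobenius}
We have $d\le a$. Moreover, for $0<\theta\le1/2$,
$$j\le\Sigma(\theta)+\frac{c\theta a}{2}+\frac{a-d}{2\theta^c}.$$
\end{Lemma}

\begin{proof}
Let $\bb=I^{[q]}$ and $Q=\{0,\dots,q-1\}^c$. The Frobenius map of $P$ is flat \cite{Ku}, and base change along its $q$-th power map multiplies lengths by $q^{c+1}$. Apply this base change to the inclusion $A\subseteq V^e$. We see that the map
$$P\longrightarrow W_Q:=\bigoplus_iV[w]/(w_1^q,\dots,w_c^q)$$
has kernel $\bb$ and a cokernel of length $q^{c+1}d/2$.

Let $W=\bigoplus_iV[w]/(w)^{2cq}$, and let $W'$ be the kernel of $W\to W_Q$. The colength of the image of $P$ in $W$ is the sum of its colength in $W_Q$ and the colength of the image of $\bb$ in $W'$. Computing colengths as in \eqref{triangular} we obtain
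\begin{equation}\label{count}
\sum_{\alpha\notin Q,\ |\alpha|<2cq}\big(\nu_\bb(\alpha)-\nu(\alpha)\big)=\sum_{\alpha\in Q}\nu(\alpha)-q^{c+1}d/2.
\end{equation}
All terms on the left are nonnegative. So Lemma \ref{convex} gives $d\le a$.

We claim that for every $\beta\in Q$,
\begin{equation}\label{derive}
qj\le\sum_{l=1}^c\nu_\bb(q\e_l+\beta).
\end{equation}
Fix $i$ and $l$, and choose $g\in\bb$ which attains $\nu_\bb(q\e_l+\beta,i)$. Let $h$ be the Hasse derivative of $g$ of order $\beta$ with respect to $z$. Since $\beta\in Q$, this operator is linear over $q$-th powers. Hence $h\in\bb$. We have $h_{\gamma,i}=\binom{\gamma+\beta}{\beta}g_{\gamma+\beta,i}$. Thus $h_{\gamma,i}=0$ for $\gamma\prec q\e_l$, and $h_{q\e_l,i}=g_{q\e_l+\beta,i}$ because $\binom{q+\beta_l}{\beta_l}\equiv1\pmod p$.

Write $h=\sum a_sh_s^q$ with $h_s\in I$. Then
$$(h_{q\e_1,i},\dots,h_{q\e_c,i})=\sum_sa_s(p_i)\Big(\frac{\partial h_s}{\partial z_1}(p_i)^q,\dots,\frac{\partial h_s}{\partial z_c}(p_i)^q\Big).$$
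So this vector lies in the Frobenius pullback of $\Lambda_i$, which has colength $q\,\ell(V^c/\Lambda_i)$ in $V^c$. For $l=1,\dots,c$ we get the rows of a triangular matrix whose diagonal entries have valuations $\nu_\bb(q\e_l+\beta,i)$. The sum of these valuations is therefore at least $q\,\ell(V^c/\Lambda_i)$. Summing over $i$ proves \eqref{derive}.

Let $\Theta=[\theta,2\theta)^c$, and add the inequalities \eqref{derive} for all lattice points $\beta\in q\Theta$. The boxes $q\e_l+q\Theta$ are disjoint and do not meet $Q$. Hence, by \eqref{count}, replacing $\nu_\bb$ by $\nu$ lowers the total by at most the right side of \eqref{count}. Dividing by $q^{c+1}$ and using Lemma \ref{convex} we get
$$\theta^cj\le\sum_l\int_\Theta\phi(\e_l+\beta)\,d\beta+\frac{a-d}2.$$
Finally, $\phi(\e_l+\beta)\le\phi(\e_l+\theta\1)+\phi(\beta-\theta\1)$, and the mean of the last term on $\Theta$ is $\theta a/2$.
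\end{proof}

The next lemma uses only the subadditivity and homogeneity of $\phi$.

\begin{Lemma}\label{Jensen}
We have $a\le b$. Moreover, for $0<t\le1/2$ there are numbers $\theta\in[t/5,t]$ and $s\ge\frac12(t^2/6)^{c-1}$ such that $s(1+c\theta)\le1$ and
$$b\ge\big(1-s(1+c\theta)\big)a+s\,\Sigma(\theta).$$
\end{Lemma}

\begin{proof}
Let $U_1,\dots,U_c,Y_1,\dots,Y_c$ be independent random variables, where $U_l$ is uniform on $[0,1]$ and $Y_l$ has density $y\exp(-y)$ on $\RR_{\ge0}$. The products $X_l=Y_lU_l$ are exponentially distributed with mean $1$. So $a=2\,\EE\phi(U)$ and $b=\EE\phi(X)$. Since $\EE Y_l=2$, Jensen's inequality conditional on $U$ gives $a\le b$.

Let $\chi_l$ be the indicator of the event that $Y_l>1$ and $Y_r\le t$ for all $r\ne l$. These events are disjoint. Put $\chi_0=1-\sum_l\chi_l$. We have
$$\Pr(Y_l>1)>2/3,\qquad \Pr(Y_l\le t)\ge t^2/6,\qquad \EE(Y_l\mid Y_l>1)=5/2.$$
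The number $y_0=\EE(Y_l\mid Y_l\le t)$ lies in $[t/2,t]$, because the density increases on $[0,1]$. Therefore $\EE(\chi_lX)=s(\e_l+\theta\1)$, where
$$s=\tfrac12\,(5/2-y_0)\,\EE\chi_l,\qquad \theta=\frac{y_0}{5/2-y_0}$$
satisfy the stated bounds. Jensen's inequality gives $\EE(\chi_l\phi(X))\ge s\,\phi(\e_l+\theta\1)$.

It also follows that $\EE(\chi_0Y)=2(1-s(1+c\theta))\1$. Hence $s(1+c\theta)\le 1$. Jensen's inequality conditional on $U$ gives $\EE(\chi_0\phi(X))\ge(1-s(1+c\theta))a$. The sum of these $c+1$ inequalities is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{close}]
By homogeneity, the integral of $\phi$ over the simplex $|\xi|<m$ equals $m^{c+1}b/(c+1)!$. This simplex is covered by the cubes $\alpha+[0,1]^c$ with $|\alpha|<m$. The integral over such a cube is at most $\nu(\alpha)+a/2$. We use \eqref{triangular}, the hypothesis $d_m(A)\le Md$, and the inequalities $d\le a\le b$ to get
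$$\frac{m^{c+1}}{(c+1)!}\,b\ \le\ \frac{Md+Na}{2}\ \le\ N'd+Nb.$$
Put $\Pi=\prod_{r=0}^{c-1}(1+r/m)$. The last inequality implies $b\le\Pi d+(c+1)\Pi b/m$. As $m\ge3c^2$, we have $\Pi\le1+c^2/m$ and $(c+1)\Pi\le c^2$. Hence
$$d\le a\le b\le(1+\eta)d,\qquad\text{where }\eta=3c^2/m\le 1.$$

Apply Lemma \ref{Jensen} with $t=\varepsilon/4c$. It yields $\Sigma(\theta)\le(1+c\theta+\eta/s)d$. By Lemma \ref{Frobenius},
$$j\le\Big(1+2c\theta+\frac\eta s+\frac{\eta}{2\theta^c}\Big)d\le\Big(1+\frac\varepsilon2+\eta\,(5/t)^{2c}\Big)d.$$
For $c\ge3$ we have $5/t\le(3c)^{c+4}$ and $\eta\le(3c)^{2-6c^2}$. Therefore
$$\eta\,(5/t)^{2c}\le(3c)^{2+8c-4c^2}\le(3c)^{-c-3}\le\varepsilon/2.$$
This proves $j\le(1+\varepsilon)d$.
\end{proof}

\section{Descent by linkage}

Theorem \ref{close} alone gives no contradiction, because $j(f)/d_1(A)$ can be arbitrarily close to $1$ for families which are not complete intersections. We shall use it to construct a smaller critical family. The following standard fact ensures that the new family is again not a complete intersection.

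\begin{Lemma}\label{Betti}
Let $(R,\mm,k)$ be a regular local ring and $J$ a Cohen-Macaulay ideal of height $c$. Let $f$ and $f'$ be regular sequences of length $c$ in $J$ with $f_s\equiv f_s'$ modulo $\mm J$ for all $s$. Then $R/((f):J)$ and $R/((f'):J)$ have the same Betti numbers.
\end{Lemma}

\begin{proof}
There is an exact sequence
$$0\to\Ext^c_R(R/J,R)\to\Ext^c_R(R/(f),R)\to R/((f):J)\to0.$$
The first two modules are resolved by the duals of the minimal resolutions of $R/J$ and $R/(f)$. So the first map induces on $\Tor_i(-,k)$ the transpose of
$$\Tor_{c-i}(R/(f),k)\to\Tor_{c-i}(R/J,k).$$
These maps form a homomorphism of algebras whose source is the exterior algebra on $(f)/\mm(f)$. Hence their ranks depend only on the classes of the $f_s$ in $J/\mm J$. Now use the long exact sequence.
\end{proof}

\begin{Theorem}\label{inequality}
Let $A$ be a family of points over $k[[x]]$, where $k$ is algebraically closed, and let $m\ge m_0(c)$. Then $d_m(A)\ge M\,d_1(A)$, with equality if and only if $A$ is locally a complete intersection.
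\end{Theorem}

\begin{proof}
By Lemma \ref{ci} and additivity, it suffices to show that there is no $m$-critical family. By Theorem \ref{two} we may assume that $c\ge3$. Suppose that $m$-critical families exist. Among them, over all algebraically closed fields, choose $A=R/I$ with $d=d_1(A)$ minimal. Here $R=k[[x,z]]$, with maximal ideal $\mm$. We have $d>0$, because $A$ is not \'etale.

Let $f_1,\dots,f_c$ be general $k$-linear combinations of generators of $I$ which are polynomials in $z$. Then $x,f_1,\dots,f_c$ is a system of parameters of $R$. Put $J=(f):I$. Since $I\ne(f)$, this is a proper Cohen-Macaulay ideal of height $c$, and $I=(f):J$ by \cite{PS}.
\smallskip

{\it Step 1: an element of $J$ with small norm.}
Let $H=I+J$. By Lemma \ref{different} and Theorem \ref{close}, $\ell(R/H)\le\varepsilon d$. Lech's inequality \cite{Le} says that the multiplicity $e(H)$ is at most $(c+1)!\,\ell(R/H)$. Comparing $H$ with a minimal reduction we get
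$$\ell(R/H^{2c})\le\binom{3c}{c+1}e(H)\le(3c)^{c+1}\varepsilon d=\frac d{3c}.$$

Let $\bar A$ be the normalization of $A$. The inclusions $A\subseteq\bar A\subseteq\bar A^*\subseteq A^*$ of lattices and their trace duals show that $\ell(\bar A/A)\le d/2$. Choose $h\in J$, polynomial in $z$, with $h\bar A=J\bar A$. A general combination of generators of $J$ will do. Put $n(h)=\sum_iv(h(p_i))=\ell(\bar A/h\bar A)$. Then
\begin{equation}\label{small}
2c\,n(h)=\ell(\bar A/H^{2c}\bar A)\le\ell(\bar A/A)+\ell(A/H^{2c}A)<d.
\end{equation}

{\it Step 2: a deformation of $A$.}
Let $u=(u_{sl})$, with $1\le s\le c$ and $0\le l\le c$, be new variables. Put $B=k[[x,u]]$, $\tilde R=B[[z]]$ and
$$F_s=f_s+h^2\Big(u_{s0}+\sum_{l=1}^cu_{sl}z_l\Big),\qquad \tilde A=\tilde R/((F):J\tilde R).$$
The ring $C=\tilde R/(F)$ is finite and free over $B$, and $\Hom_B(C,B)\cong C$. Its quotient $\tilde R/J\tilde R$ is also free. So $JC$ is a direct summand of $C$ as a $B$-module. The annihilator of $JC$ is its orthogonal complement for the pairing given by $\Hom_B(C,B)\cong C$. Therefore $\tilde A\cong\Hom_B(JC,B)$ is free, and its formation commutes with base change. In particular $\tilde A/(u)=A$. So $\tilde A$ is a family over $B$.

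Let $\mathfrak P\supseteq(F)$ be a prime of $\tilde R$. There are three cases.
\begin{itemize}
\item If $h\notin\mathfrak P$, then $J\not\subseteq\mathfrak P$. So $\tilde A_{\mathfrak P}=C_{\mathfrak P}$ is a complete intersection.
\item If $h\in\mathfrak P$ and $x\notin\mathfrak P$, then $I\not\subseteq\mathfrak P$, because $I+(h)$ is $\mm$-primary. So $f$ generates $J$ at $\mathfrak P$. Since $F\equiv f$ modulo $hJ$, the same holds for $F$. Hence $\tilde A_{\mathfrak P}=0$.
\item If $h,x\in\mathfrak P$, then $\mathfrak P$ contains $(x,f)$, and hence $(x,z)$.
\end{itemize}
Thus $h$ is a unit in $\tilde A[1/x]$, and $\tilde A$ is a complete intersection at all primes which do not contain $(x,z)$.
\smallskip

{\it Step 3: a new critical family.}
Let $k'$ be an algebraic closure of the fraction field of $k[[u]]$. Put $V'=k'[[x]]$ and $R'=k'[[x,z]]$. These rings are flat over $B$ and $\tilde R$, respectively. The local factor of the family $\tilde A\otimes_BV'$ at $z=0$ is
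$$A'=R'/((F):JR').$$
We have $h^2\in\mm J$. By Lemma \ref{Betti}, $A'$ has the same Betti numbers as $A$. So it is nonzero and not a complete intersection. By Step 2, all other local factors are complete intersections. Hence $\delta_m(A')=\delta_m(\tilde A\otimes V')$ by Lemma \ref{ci}.

Choose a list $\g$ of monomials which attains $d_m(A)$. Let $D\in B$ be the element $D(\g)$ of the family $\tilde A$, and let $\Delta\in B$ be the discriminant of $\tilde A$. We apply Lemma \ref{ci} at the height one primes of $B$ other than $(x)$. This gives $D/\Delta^M=x^r\sigma$ with $r\in\mathbb Z$ and $\sigma\in B\setminus xB$. Setting $u=0$ we see that $r\le\delta_m(A)\le0$. On the other hand, $\delta_m(\tilde A\otimes V')\le r$. Therefore $A'$ is $m$-critical.
\smallskip

{\it Step 4: the discriminant of $A'$.}
Let $\zeta=(\zeta_1,\dots,\zeta_c)$ be a point of $A'$. By Step 2, $h(\zeta)\ne0$. We claim that
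\begin{equation}\label{Bertini}
v(\Jac F(\zeta))\le2c\,v(h(\zeta)).
\end{equation}
Let $L$ be the field generated by the coordinates of $\zeta$ over $k((x))$, with the valuation $v$. Its residue field $\kappa$ has transcendence degree at most $c$ over $k$. The equations $F_s(\zeta)=0$ say that
$$u_{s0}+\sum_{l\ge1}u_{sl}\zeta_l=-f_s(\zeta)/h(\zeta)^2\in L.$$
The left side has nonnegative valuation. Passing to residues, we see that $u_{s0}$ lies in the field generated over $\kappa$ by the $c^2$ elements $u_{sl}$ with $l\ge1$. So this field has transcendence degree at least $c^2+c$ over $k$. Hence these $c^2$ elements are algebraically independent over $\kappa$. Consequently, the valuation of a polynomial in them with coefficients in $L$ is the least valuation of a coefficient.

Since $F(\zeta)=0$, we have
$$\Jac F(\zeta)=h(\zeta)^{2c}\det\Big(\frac{\partial(f_s/h^2)}{\partial z_l}(\zeta)+u_{sl}\Big).$$
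The determinant is such a polynomial, and its coefficient at $u_{11}\cdots u_{cc}$ is $1$. This proves \eqref{Bertini}.

Let $\rho\in B$ be the norm of $h\in\tilde A$. By Lemma \ref{different}, \eqref{Bertini} and \eqref{small},
$$d_1(A')\le j(F)\le2c\sum_\zeta v(h(\zeta))\le2c\ord_x\rho\le2c\ord_x(\rho|_{u=0})=2c\,n(h)<d.$$
This contradicts the minimality of $d$.
\end{proof}

\section{Cohen-Macaulayness of one symbolic power}

\begin{Theorem}\label{main}
Let $R$ be an excellent regular local ring which contains a field and has perfect residue field. Let $I\subset R$ be a radical ideal of pure height $c$ which is a complete intersection in codimension one. If $I^{(m)}$ is Cohen-Macaulay for some $m\ge m_0(c)$, then $I$ is a complete intersection.
\end{Theorem}

\begin{proof}
Complete $R$ and extend its residue field to an algebraic closure. This is a regular local homomorphism. It preserves the hypotheses and does not change the number of generators of $I$. So we may assume that $R$ is a power series ring over an algebraically closed field $k$. We may also assume that $A=R/I$ has dimension $n\ge1$.

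By the Jacobian criterion, the Jacobian matrix of $I$ has rank $c$ modulo each minimal prime of $I$. Hence, in general linear coordinates $x_1,\dots,x_n,z_1,\dots,z_c$, the ring $A$ is finite, torsion-free and generically \'etale over $B=k[[x_1,\dots,x_n]]$. So $A$ is a family of $e$ points for some $e$, and Proposition \ref{criterion} applies to it. Write $\DD_1(A)=\Delta\mathfrak f$, where $\Delta$ is the greatest common divisor. Since $I^{(m)}$ is Cohen-Macaulay, $\DD_m(A)=(\Delta^M)$.

The coordinates of the points $p_i$ generate a finite extension $B'$ of $B$, which is a complete local domain. Choose a prime of $B'$ of dimension one which does not contain $\DD_1(A)$, and normalize the quotient. We obtain a local homomorphism $\gamma:B'\to V=k[[x]]$ such that the points $\gamma(p_i)$ are distinct. Let $A_\gamma$ be the family over $V$ with these points. Then
$$d_m(A_\gamma)=M\,v(\gamma(\Delta)),\qquad d_1(A_\gamma)=v(\gamma(\Delta))+v(\gamma(\mathfrak f)).$$
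So $\delta_m(A_\gamma)=-M\,v(\gamma(\mathfrak f))\le0$. By Theorem \ref{inequality}, $v(\gamma(\mathfrak f))=0$ and $A_\gamma$ is a complete intersection.

Since $\gamma$ is local, $\mathfrak f=B$. By Proposition \ref{criterion} with $m=1$, the ring $A$ is free over $B$. The surjection $A\otimes_BV\to A_\gamma$ is then a map between free modules of rank $e$, so it is bijective. Therefore $A/(x_1,\dots,x_n)\cong A_\gamma/(x)$ is a complete intersection. As $x_1,\dots,x_n$ is a regular sequence on $A$, the ring $A$ is a complete intersection too.
\end{proof}

Let now $S$ be a polynomial ring over a perfect field.

\begin{Corollary}
Let $I\subset S$ be a homogeneous radical ideal of pure height $c$ which is a complete intersection in codimension one. Then the following conditions are equivalent:\par
{\rm (i)} $I^{(m)}$ is Cohen-Macaulay for all $m\ge1$,\par
{\rm (ii)} $I^{(m)}$ is Cohen-Macaulay for some $m\ge m_0(c)$,\par
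{\rm (iii)} $I$ is generated by $c$ forms.
\end{Corollary}

\begin{proof}
For (ii) $\Rightarrow$ (iii), apply Theorem \ref{main} at the maximal homogeneous ideal. The implication (i) $\Rightarrow$ (ii) is trivial, and (iii) $\Rightarrow$ (i) is classical.
\end{proof}

\begin{Corollary}
Let $I\subset S$ be a radical ideal of pure height $c$. If $I^{(m)}$ is Cohen-Macaulay for some $m\ge m_0(c)$, then every component of the locus where $I$ is not a complete intersection has codimension one in $V(I)$.
\end{Corollary}

\begin{proof}
This locus is closed and contains no component of $V(I)$. Suppose that it has a component of codimension at least two. Choose a closed point which lies on this component and on no other. Then Theorem \ref{main} applies at this point and gives a contradiction.
\end{proof}

Theorem \ref{inequality} also has a consequence for ideals of points, although all their symbolic powers are Cohen-Macaulay.

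\begin{Corollary}
Let $\Gamma\subset\PP^c$ be a set of $e$ points over an algebraically closed field. Let $H_m$ be the Hilbert function of the scheme defined by $I_\Gamma^{(m)}$. For $m\ge m_0(c)$ we have
$$\sum_{t\ge0}\big(Ne-H_m(t)\big)\ \ge\ M\sum_{t\ge0}\big(e-H_1(t)\big)+ceN',$$
with equality if and only if $\Gamma$ is a complete intersection.
\end{Corollary}

\begin{proof}
We may assume that $\Gamma$ consists of points $(1:p_i)$ with $p_i\in k^c$. Its completed homogeneous coordinate ring is the family $A$ with the points $xp_i$. For a list $\g$ of monomials, the determinant of Taylor coefficients at the points $xp_i$ is $x^r$ times that at the points $p_i$, where $r=\sum_{g\in\g}\deg g-ceN'$. The least value of $\sum\deg g$ for which the determinant is nonzero is $\sum_{t\ge0}(Ne-H_m(t))$. So $d_m(A)/2$ is this sum minus $ceN'$, and the assertion is Theorem \ref{inequality}.
\end{proof}

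\begin{Example}
The condition in codimension one cannot be omitted from Theorem \ref{main}. The Stanley-Reisner ideal of the complete graph $K_4$ has height two and is not a complete intersection. All its symbolic powers are Cohen-Macaulay by \cite[Theorem 3.5]{MT}.

The value $m_0(2)=2$ does not extend to height three. The Stanley-Reisner ideal of the $5$-cycle is a complete intersection in codimension one and has five generators. Its second symbolic power is Cohen-Macaulay by \cite[Corollary 2.3]{MT}.
\end{Example}

\begin{Example}
The exponent $3$ does not suffice either. Let $X\subset\PP^{15}$ be the spinor variety over $\mathbb C$. It is smooth of dimension $10$, and its ideal $I$ is minimally generated by ten quadrics. Its conormal bundle is $E=\mathcal U^\vee(-2)$, where $\mathcal U$ is the tautological bundle of rank $5$; see \cite{Kz}.

The highest weight of $S^r\mathcal U^\vee(t)$ plus the half sum of the positive roots is $(4+r,3,2,1,0)+(t/2)\1$. For $r\le2$ and $-7-r\le t\le-1$, two coordinates of this vector add up to zero. So, by Bott's theorem, $S^r\mathcal U^\vee(t)$ has no intermediate cohomology for $r\le2$ and any $t$. Its space of sections is zero for $t<0$, and it is an irreducible representation for $t\ge0$. In the latter case the image of $(I^r)_{2r+t}$ is a nonzero subrepresentation, hence the whole space. It follows that
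$$I^{(r)}/I^{(r+1)}=\bigoplus_tH^0(X,S^rE(t))$$
is Cohen-Macaulay of dimension $11$ for $r=0,1,2$. Therefore $I^{(3)}$ is Cohen-Macaulay.
\end{Example}

For $c\ge3$ our value of $m_0(c)$ is probably far from optimal. We leave the following problem open.

\begin{Question}
Does Theorem \ref{main} hold with a bound which does not depend on the height?
\end{Question}

\end{document}
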